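# Short proofs of existence and non-existence for the logistic equation on complete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two main theorems of Pigola, Rigoli and Setti on the equation $\Delta u+au-bu^\sigma=0$. The non-existence theorem follows from one integration by parts, Hölder's inequality and a cut-off. The proof shows that both hypotheses on $a_+$ and all upper bounds on $\sigma$ can be dropped. The existence theorem follows from one piecewise linear test function and one explicit barrier, without constructing a subsolution.

## 1. Results

Let $M$ be a connected, complete, non-compact Riemannian manifold of dimension $m\ge2$. Let $r$ be the distance from a point $o$, and put $B_t=\{r<t\}$. Fix $\sigma>1$, write $L=\Delta+a$, and consider

$$Lu=b\,u^\sigma. \tag{1}$$

Integrals are over $M$ unless indicated otherwise. Put $Q(\varphi)=\int(|\nabla\varphi|^2-a\varphi^2)$. For $\Omega$ open, $\lambda_1^L(\Omega)$ is the infimum of $Q(\varphi)/\int\varphi^2$ over non-zero $\varphi\in\mathrm{Lip}_c(\Omega)$. For $S$ compact, $\lambda_1^L(S)$ is the supremum of $\lambda_1^L(\Omega)$ over smooth bounded open sets $\Omega\supset S$, and $\lambda_1^L(\emptyset)=+\infty$.

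Pigola, Rigoli and Setti [PRS] prove a main non-existence theorem and a main existence theorem. These are Theorems 3.7 and 2.10 of the arXiv version, whose numbering we follow. We prove both, in the following stronger forms.

**Theorem A (non-existence).** *Let $a,b\in C^0(M)$, with $b>0$ on $M$ and $b\ge c\,r^{-\mu}$ for large $r$, where $c>0$ and $0\le\mu\le2$. Let $H\ge1$ and $A\le H-1$, and put $k=2H/(\sigma-1)$. Suppose that $\lambda_1^{\Delta+Ha}(M)\ge0$, that is,*

$$H\int a\varphi^2\le\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in \mathrm{Lip}_c(M), \tag{2}$$

*and that*

$$\operatorname{vol}B_t=O\big(t^{2+(2-\mu)k}(\log t)^{2k+1}\big)\qquad\text{as }t\to\infty. \tag{3}$$

*Then the only non-negative $C^2$ solution of*

$$u\Delta u+au^2-bu^{\sigma+1}\ge-A|\nabla u|^2 \tag{4}$$

*is $u\equiv0$.*

Theorem 3.7 of [PRS] is this statement with $\log t$ in place of $(\log t)^{2k+1}$, and with the additional hypotheses

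$$\sup_M\frac{a_+}{b}<\infty,\qquad \int_{B_t}a_+=O(t^{2-\mu}\log t),$$

$$A\le1,\qquad A<H-1,\qquad \sigma\le2H+1,\qquad\sigma<2H-A.$$

In the next statement, $\Delta r$ is evaluated away from $o$ and its cut locus.

**Theorem B (existence).** *Let $a,b\in C^{0,\alpha}_{\rm loc}(M)$, $0<\alpha\le 1$, with $b\ge0$. Suppose that $S=\{b=0\}$ is compact and $\lambda_1^L(S)>0$. Suppose that $\Delta r\le(m-1)g'(r)/g(r)$ for a positive non-decreasing $g\in C^1(0,\infty)$. For $R,T>0$ put*

$$a_0=\inf_{B_R}a,\qquad a_1=\max_{\overline B_{R+T}\setminus B_R}a_-,\qquad \tau=\sup_{B_R}r\Delta r,\qquad G=\Big(\frac{g(R+T)}{g(R)}\Big)^{m-1}.$$

*If, for some $R,T>0$,*

$$R\,a_0>(1+\tau)\Big(\frac1T+\frac{Ta_1}{3}\Big)G, \tag{5}$$

*then (1) has a positive $C^2$ solution on $M$ that is maximal: it lies above every positive solution.*

Theorem 2.10 of [PRS] assumes (5) with $Ta_1$ in place of $Ta_1/3$.

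### Previous proofs and what is new

**Non-existence.** The proof in [PRS] has three stages.

1. An a priori estimate bounds $\int_{B_t}u^{2H}$ in terms of $a_+$ and $b$ (Lemma 3.6).
2. Condition (2) is converted into a positive solution $z$ of $\Delta z+Haz=0$.
3. A weighted Liouville theorem, proved with two regularizations and the co-area formula, shows that $u^H/z$ is constant (Theorem 3.1).

The best shortcut I know of is the direct use of (2), which goes back to Schoen–Simon–Yau [SSY] and Bérard [Be] and was developed by Pigola–Veronelli [PV, Theorem 4]. It replaces stages 2 and 3. However, it takes a growth bound on $\int_{B_t}u^{2H}$ as a hypothesis, so stage 1 remains.

The new point here is that stage 1 is also unnecessary. If the term $bu^{\sigma+1}$ is kept in the direct computation, then $a$ cancels and the resulting inequality bounds $u$ on its own. That inequality, (6) below, is in substance the one in the proof of [PV, Theorem 4]. We finish with the standard test-function argument of Mitidieri–Pohozaev [MP] and a logarithmic cut-off; compare Grigor'yan–Sun [GS]. To my knowledge Theorem A is new in this generality. Section 4 shows that the exponent $2k+1$ is optimal when $A=H-1$.

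**Existence.** The proof in [PRS] solves a nonlinear boundary value problem on an annulus and estimates the derivative of its solution. It glues this solution to a second radial function and checks the weak inequality across the cut locus. The maximal solution is then built from the supersolutions of Li–Tam–Yang [LTY], separate bounds near and away from $S$, solutions with infinite boundary values, and a nonlinear comparison principle.

We observe that (5) forces $\lambda_1^L(M)<0$. (Hogg–Nguyen [HN] use a test function in a similar way for a different volume-ratio condition.) In particular, when $b>0$, condition (5) implies the hypothesis of the earlier theorem of Brandolini–Rigoli–Setti [BRS], to which [PRS] presents it as an alternative.

Existence of a maximal solution when $\lambda_1^L(M)<0<\lambda_1^L(S)$ is known; see [BMR, §2.4] and [AR, Theorem A]. We do not quote this result, but give a shorter proof of it. A single barrier of Keller–Osserman type [Ke, Os] serves as both the supersolution and the a priori bound, including on $S$. Infinite boundary values and the nonlinear comparison principle are then not needed, and Picone's identity replaces the subsolution.

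## 2. Proof of Theorem A

**Step 1: the coefficient $a$ cancels.** Let $\psi\in\mathrm{Lip}_c(M)$. Since $H\ge1$, the functions $u^H$ and $u^{2H-1}$ are $C^1$, even where $u$ vanishes. Multiply (4) by $\psi^2u^{2H-2}$, with the convention $u^0=1$, and integrate by parts:

$$\int b\psi^2u^{2H+\sigma-1}\le\int a\psi^2u^{2H}-(2H-1-A)\int\psi^2u^{2H-2}|\nabla u|^2-2\int\psi u^{2H-1}\langle\nabla u,\nabla\psi\rangle .$$

Condition (2) with $\varphi=\psi u^H$ reads

$$\int a\psi^2u^{2H}\le H\int\psi^2u^{2H-2}|\nabla u|^2+2\int\psi u^{2H-1}\langle\nabla u,\nabla\psi\rangle+\frac1H\int u^{2H}|\nabla\psi|^2 .$$

Adding the two inequalities and using $A\le H-1$ gives

$$\int b\psi^2u^{2H+\sigma-1}\le\frac1H\int u^{2H}|\nabla\psi|^2. \tag{6}$$

**Step 2: Hölder's inequality.** Put $q=k+1$, so that $2H=(\sigma-1)k$ and $2H+\sigma-1=(\sigma-1)q$. Take $\psi=\eta^q$ with $0\le\eta\in\mathrm{Lip}_c(M)$, and let $I$ be the left side of (6). Then

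$$I\le\frac{q^2}{H}\int\eta^{2k}u^{2H}|\nabla\eta|^2\le\frac{q^2}{H}\,I^{k/q}\Big(\int b^{-k}|\nabla\eta|^{2q}\Big)^{1/q}.$$

Since $I$ is finite, it follows that

$$\int b\,\eta^{2q}u^{2H+\sigma-1}\le\Big(\frac{q^2}{H}\Big)^{q}\int b^{-k}|\nabla\eta|^{2q}. \tag{7}$$

**Step 3: the cut-off.** Fix a large integer $n$. For $N>n$ put $s=\sum_{j=n+1}^N1/j$. Let $\eta$ equal $1$ on $B_{2^n}$ and $0$ outside $B_{2^N}$. For $n<j\le N$, let it decrease linearly in $r$ by the amount $1/(js)$ across the annulus $2^{j-1}\le r<2^j$.

On that annulus, $|\nabla\eta|\le2^{1-j}/(js)$ and $b^{-k}\le C2^{j\mu k}$. By (3), its volume is at most $C2^{j(2q-\mu k)}j^{2q-1}$. The powers of $2^j$ cancel in (7), leaving

$$\int_{B_{2^n}}b\,u^{2H+\sigma-1}\le C\sum_{j=n+1}^N\frac{j^{2q-1}}{(js)^{2q}}=C\,s^{1-2q},$$

with $C$ independent of $N$. As $N\to\infty$ we have $s\to\infty$, so the left side is zero. Since $b>0$ and $n$ is arbitrarily large, $u\equiv0$. ∎

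## 3. Proof of Theorem B

We may assume $\alpha<1$. In this section, "solution" means a non-negative $C^2$ solution of (1). We use three textbook facts; see [GT] for the linear theory.

**(F1)** On a smooth bounded domain, $L$ has a positive first Dirichlet eigenfunction of class $C^{2,\alpha}$.

**(F2)** A locally bounded sequence of solutions has a subsequence converging in $C^2_{\rm loc}$, by interior estimates. A solution on a connected open set is positive or identically zero, by the strong maximum principle.

**(F3)** (Monotone iteration [Sa].) Let $D$ be a smooth bounded domain, and let $0<V\in C^{2,\alpha}(\overline D)$ satisfy $LV\le bV^\sigma$. Then there is a solution $u_D\in C^2(\overline D)$ with $u_D=V$ on $\partial D$, such that $u_D\ge v$ for every solution $v\in C^2(\overline D)$ with $v\le V$.

We recall why (F3) holds. Choose $\Lambda>0$ so that $f(x,t)=(\Lambda+a)t-bt^\sigma$ is non-decreasing in $t\in[0,\max V]$. Put $v_0=V$, and solve $(\Lambda-\Delta)v_{i+1}=f(x,v_i)$ with $v_{i+1}=V$ on $\partial D$. By induction, the linear maximum principle gives $v\le v_{i+1}\le v_i$ for every $v$ as above, including $v=0$. By elliptic estimates the $v_i$ converge in $C^2(\overline D)$, and the limit is $u_D$.

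### A test function

**Lemma 1.** *Under the hypotheses of Theorem B, the function $\varphi=\min\{1,(R+T-r)_+/T\}$ satisfies $Q(\varphi)<0$.*

*Proof.* In polar coordinates at $o$, write the volume element as $J(t,\theta)\,dt\,d\theta$, with $J=0$ from the cut point onwards. Before the cut point, $\partial_t\log J=\Delta r$. Hence, along each ray, $t^{-\tau}J$ is non-increasing on $(0,R]$ and $g^{1-m}J$ is non-increasing on $(0,\infty)$. The drop to zero at the cut point preserves both properties. So $\omega(t)=\int J(t,\theta)\,d\theta$ satisfies

$$\omega(t)\ge(t/R)^\tau\omega(R)\quad(0<t\le R),\qquad\omega(t)\le G\,\omega(R)\quad(R\le t\le R+T).$$

Here $\tau\ge m-1>0$, because $r\Delta r\to m-1$ at $o$. Integrating the first inequality gives $\omega(R)\le(1+\tau)\operatorname{vol}(B_R)/R$. The second then gives

$$Q(\varphi)\le\Big(\frac1T+\frac{Ta_1}3\Big)G\,\omega(R)-a_0\operatorname{vol}B_R\le\Big[\frac{1+\tau}{R}\Big(\frac1T+\frac{Ta_1}3\Big)G-a_0\Big]\operatorname{vol}B_R .$$

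This is negative by (5). ∎

### A barrier

**Lemma 2.** *Let $a,b\in C^{0,\alpha}_{\rm loc}(M)$ with $b\ge0$, and suppose that $S=\{b=0\}$ is compact and $\lambda_1^L(S)>0$. Let $D\Subset D'$ be smooth bounded domains with $S\subset D$. Then there is a positive $V\in C^{2,\alpha}(\overline D)$ with $LV\le bV^\sigma$, such that every solution $v$ on $D'$ satisfies $v\le V$ on $\overline D$.*

*Proof.* There is a positive $h\in C^{2,\alpha}_{\rm loc}(M)$ with $Lh<0$ on $S$. Indeed, choose a smooth bounded open $\Omega\supset S$ with $\lambda_1^L(\Omega)>0$. Let $e$ be a positive first eigenfunction on each component of $\Omega$, so that $Le<0$. As in [AR, Lemma 2.2], put $h=\chi e+1-\chi$, where $\chi\in C_c^\infty(\Omega;[0,1])$ equals $1$ near $S$. If $S=\emptyset$, take $h=1$.

Choose $\eta\in C_c^\infty(D';[0,1])$ equal to $1$ on $\overline D$. Put $\gamma=2/(\sigma-1)$ and $W=h\eta^{-\gamma}$ on $U=\{\eta>0\}$. Since $\gamma+2=\gamma\sigma$, we have $LW=FW^\sigma$, where

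$$F=h^{-\sigma}\Big(\eta^2Lh-2\gamma\eta\langle\nabla h,\nabla\eta\rangle-\gamma h\eta\Delta\eta+\gamma(\gamma+1)h|\nabla\eta|^2\Big).$$

The function $F$ is continuous on $M$, and $F=h^{-\sigma}Lh<0$ on $S$. Thus $b$ is bounded away from zero on the compact set $\operatorname{supp}\eta\cap\{F\ge0\}$. For a large constant $K$ we therefore have $F<K^{\sigma-1}b$ on all of $\operatorname{supp}\eta$. Then $V=KW$ satisfies

$$LV<bV^\sigma\quad\text{on }U.$$

Let $v$ be a solution on $D'$. The ratio $v/V=v\eta^\gamma/(Kh)$ extends to a continuous, compactly supported function on $D'$. Suppose its maximum $t$ exceeds $1$. It is attained at some $x\in U$, where $v-tV$ has the maximum value $0$. At $x$ we then have

$$bv^\sigma=Lv\le t\,LV<t\,bV^\sigma\le b\,(tV)^\sigma=bv^\sigma,$$

which is impossible. Hence $v\le V$ on $U\supset\overline D$. ∎

### Conclusion of the proof

Take $\varphi$ from Lemma 1. Exhaust $M$ by smooth bounded connected domains $D_1\Subset D_2\Subset\cdots$, with $S\cup\operatorname{supp}\varphi\subset D_1$. Let $V_j$ be given by Lemma 2 for the pair $D_j\Subset D_{j+1}$. Let $u_j$ be the solution on $D_j$ obtained from $V_j$ by (F3). Its boundary values are positive, so $u_j>0$ by (F2).

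Every solution on $D_{j+1}$ lies below $V_j$ on $\overline D_j$, and hence below $u_j$. This applies to $u_{j+1}$ and to every solution on $M$. So the $u_j$ decrease, and by (F2) their limit $u$ is a solution on $M$. It lies above every solution on $M$.

It remains to show that $u\not\equiv0$. For any positive $C^2$ function $w$ defined near $\operatorname{supp}\varphi$, integration by parts gives Picone's identity

$$\int\Big(|\nabla\varphi|^2+\frac{\Delta w}{w}\varphi^2\Big)=\int\Big|\nabla\varphi-\frac{\varphi}{w}\nabla w\Big|^2\ge0. \tag{8}$$

With $w=u_j$, this says that

$$\int b\,u_j^{\sigma-1}\varphi^2\ge-Q(\varphi)>0.$$

By dominated convergence the same bound holds for $u$. Thus $u\not\equiv0$, and $u>0$ by (F2). ∎

## 4. Two complements

This section is not needed for the proofs above.

**A necessary and sufficient condition.** The proof of Theorem B used (5) and the bound on $\Delta r$ only to find some $\varphi$ with $Q(\varphi)<0$. Theorem A includes the case $H=1$, $A=0$, which [PRS, Theorem 3.7] excludes. Suppose, then, that $a,b$ are locally Hölder, that $b$ is as in Theorem A, and that (3) holds with $k=2/(\sigma-1)$. It follows that (1) has a positive solution if and only if $\lambda_1^L(M)<0$.

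**Optimality of the logarithm.** When $A=H-1$, Theorem A fails if $2k+1$ is replaced by $2k+1+2\varepsilon$, for any $\varepsilon>0$.

To see this, write $\ell=\log r$ and $p=1+2/k$. Give $\mathbb R^m$ a complete rotationally symmetric metric whose spheres have area

$$\omega(r)=r^{1+(2-\mu)k}\ell^{2k+1+2\varepsilon}\qquad\text{for large }r.$$

The weakened volume bound then holds. Choose smooth positive radial functions $z$ and $f$ with $z^2\omega=r\ell$ and $\int_{B_r}f=\varepsilon\ell^\varepsilon$ for large $r$. Put $a=-\Delta z/(Hz)$. Then (2) holds, by (8) with $w=z$.

The radial function

$$y(r)=1+\int_0^r\frac{1}{z(t)^2\omega(t)}\Big(\int_{B_t}f\Big)dt$$

solves $\operatorname{div}(z^2\nabla y)=f$, and $y\sim\ell^\varepsilon$ at infinity. So $w=zy$ solves $\Delta w+Haw=Hbw^p$, where $b=f/(Hzw^p)>0$. For large $r$ we have $f=\varepsilon^2r^{-2}\ell^{\varepsilon-2}z^2$ and $z^{1-p}=r^{2-\mu}\ell^{2+2\varepsilon/k}$. Hence $b\sim\varepsilon^2r^{-\mu}/H$. Finally, $u=w^{1/H}$ is positive and satisfies (4) with equality and with $A=H-1$.
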